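\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{theorem}{\indent Theorem}
\newtheorem*{conjecture*}{\indent Conjecture}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Block Rotations and Powers of 2 in Balanced Grid Colourings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Write $B(m, n)$ for the number of black-and-white colourings of a $2m \times 2n$ grid in which every row and every column is split evenly between the two colours, and write $s_2$ for the binary digit sum. A conjecture of Bhattacharya says that the exponent of $2$ in $B(m, n)$ is $s_2(m)s_2(n)$. Beluhov proved it for $m = 2^k$ and, by a much longer argument, for $m = 2^k + 1$. We give a short self-contained proof of both results, based on rotating blocks of rows cyclically. The same proof covers every $m$ with $s_2(m) \le 2$, including the case $m = 6$ which Beluhov left open. \end{abstract}

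\section{Introduction} \label{intro}

Take a grid with $2n$ rows and $2m$ columns, where $m$ and $n$ are positive integers, and paint each cell black or white. The result is \emph{balanced} if every row contains exactly $m$ white cells and every column contains exactly $n$. We write $B(m, n)$ for the number of balanced colourings.

Let $\nu_2(x)$ be the exponent of $2$ in $x$, with $\nu_2(0) = \infty$, and let $s_2(x)$ be the sum of the binary digits of $x$. The following conjecture is recorded in \cite{B1}.

\begin{conjecture*} \textnormal{(Bhattacharya)} For all $m$ and $n$, we have $\nu_2(B(m, n)) = s_2(m)s_2(n)$. \end{conjecture*}

Beluhov \cite{B1} settles the case $m = 2^k$ by a quick parity argument. The main theorem of his paper is as follows.

\begin{theorem} \label{old} \textnormal{(Beluhov)} If $m = 2^k + 1$ with $k \ge 1$, then $\nu_2(B(m, n)) = 2s_2(n)$ for all $n$. \end{theorem}

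His proof cuts the grid into dominoes and reduces the lower bound on the exponent to an inequality between binary digit sums. The inequality is established by a case analysis in a graph of carries. Exactness then comes from the automorphisms of a binary tree together with the case $m = 2^k$, and $m = 3$ is handled separately. We know of no other earlier proof.

We give a proof which needs none of these steps. It consists of a bijection, an orbit count, and an induction on $n$. All it uses about $m$ is the value of $s_2(m)$, and so it yields more:

\begin{theorem} \label{new} If $s_2(m) \le 2$, then $\nu_2(B(m, n)) = s_2(m)s_2(n)$ for all $n$. \end{theorem}

This contains Theorem \ref{old}, since $s_2(2^k + 1) = 2$ for $k \ge 1$. It also settles $m = 6$, $10$, $12$, $\ldots$, the first of which is singled out as open in \cite{B1}.

The work closest to ours in method is that of Mellit and Vlasenko \cite{MV} on the constant terms of powers of a Laurent polynomial. They decompose such a constant term according to the ways of cutting the base-$p$ expansion of the exponent into pieces, and they show that a piece with $j$ digits contributes a multiple of $p^{j - 1}$. (A consequence is used in \cite{B1} for those $n$ whose binary $1$s are far apart.) Our Lemma \ref{split}, along with a factor of $2^{j - 1}$ in Lemma \ref{div}, is a combinatorial version of their argument. What we add is that two symmetries of the grid supply two further factors on top of $2^{j - 1}$, and that these suffice to determine the exponent exactly. Rotating blocks is itself a classical device, familiar from the combinatorial proofs of Fermat's little theorem and Lucas's theorem.

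Section \ref{init} restates the problem in terms of words. Section \ref{blocks} contains the two lemmas, and Section~\ref{main} deduces Theorem \ref{new}. In Section \ref{further} we discuss how far the method reaches.

\section{Initial Observations} \label{init}

The only outside fact we need is that $\nu_2\big(\binom{2x}{x}\big) = s_2(x)$. It follows at once from Legendre's formula $\nu_2(x!) = x - s_2(x)$.

Fix $m$. We encode rows as vectors in $\{0, 1\}^{2m}$, with $1$ standing for white. A \emph{letter} is such a vector which begins with $1$ and has exactly $m$ coordinates equal to $1$. The number of letters is
\[d = \frac{1}{2}\binom{2m}{m}, \qquad \text{and so} \qquad \nu_2(d) = s_2(m) - 1.\]
Any letter can be turned into any other by permuting the last $2m - 1$ coordinates.

A \emph{word} is a finite sequence of letters. We write $\sigma(u)$ for the vector sum of the letters of a word $u$. A \emph{matched pair of size $n$} is an ordered pair $(u, v)$ of words of length $n$ with $\sigma(u) = \sigma(v)$. Let $A(n)$ be the number of these pairs. In particular, $A(0) = 1$ and $A(1) = d$.

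The first column of a balanced colouring can be chosen in $\binom{2n}{n}$ ways. Once it is fixed, the $n$ rows which begin with a white cell form a word $u$, read from top to bottom. The other $n$ rows, with their colours reversed, form a word $v$. Column $i$ contains $\sigma(u)_i + n - \sigma(v)_i$ white cells, and so all columns are split evenly if and only if $\sigma(u) = \sigma(v)$. Therefore,
\[B(m, n) = \binom{2n}{n}A(n). \tag{$\mathbf{A}$}\]
This reduction appears also in \cite{B1}, in the treatment of $m = 2^k$.

\section{Blocks} \label{blocks}

Write $n$ as a sum of distinct powers of $2$, in increasing order, and cut every word of length $n$ into consecutive \emph{blocks} of these lengths. For example, a word of length $13$ has blocks of lengths $1$, $4$, $8$.

Let $i$ be a positive integer. A block \emph{obstructs} $i$ if its length is at least $2^i$ but it is not a concatenation of $2^i$ copies of one word. For example, if $a$ and $b$ are distinct letters, then $aaabaaab$ obstructs $2$ and $3$ and nothing else.

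The \emph{depth} of a matched pair $(u, v)$ is the least positive integer which is obstructed by no block of $u$ and by no block of $v$. Let $C_j(n)$ be the number of matched pairs of size $n$ and depth $j$.

\begin{lemma} \label{split} Let $j \ge 1$ and $n = 2^jq + r$ with $0 \le r < 2^j$. Then $C_j(n) = C_j(r)A(q)$. \end{lemma}

\begin{myproof} Call a block \emph{short} if its length is less than $2^j$, and \emph{long} otherwise. Let $u$ be a word of length $n$ in which no block obstructs $j$. Its short blocks are the blocks of a word $u'$ of length $r$. Each long block consists of $2^j$ copies of some word. Keeping one copy from each long block, we get the blocks of a word $u''$ of length $q$. Conversely, any two words $u'$ and $u''$ of lengths $r$ and $q$ come from exactly one such $u$. Moreover,
\[\sigma(u) = \sigma(u') + 2^j\sigma(u'').\]
All coordinates of $\sigma(u')$ lie between $0$ and $r < 2^j$. So $\sigma(u')$ and $\sigma(u'')$ are the coordinatewise remainder and quotient of $\sigma(u)$ upon division by $2^j$.

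Hence, for two such words $u$ and $v$, the pair $(u, v)$ is matched if and only if both $(u', v')$ and $(u'', v'')$ are matched. Finally, a block which consists of $2^j$ copies of one word obstructs none of $1$,~$\ldots$,~$j$. Thus $(u, v)$ has depth $j$ if and only if $(u', v')$ does. \end{myproof}

\begin{lemma} \label{div} Let $j \ge 2$ and $r \ge 0$. Then $2^j$ divides $C_j(r)$. If $r$ is odd, then $2^jd$ divides $C_j(r)$. \end{lemma}

\begin{myproof} Consider a block of length $2^k$. The cyclic rotations which fix it form a subgroup of $\mathbb{Z}/2^k\mathbb{Z}$, and so they are the rotations by multiples of $2^t$ places, for some $0 \le t \le k$. For $i \le k$, the block consists of $2^i$ copies of one word if and only if the rotation by $2^{k - i}$ places fixes it; that is, if and only if $i \le k - t$. So the block has exactly $2^t$ distinct rotations, and each of them obstructs exactly the $t$ integers $i$ with $k - t < i \le k$.

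Now rotate all blocks of a matched pair $(u, v)$ independently of one another. This changes neither $\sigma(u)$, nor $\sigma(v)$, nor which blocks obstruct which integers. By the previous paragraph, the orbit of $(u, v)$ has size $2^N$, where $N$ is the total number of times that a block of $u$ or $v$ obstructs an integer. If the depth is $j$, then each of $1$, $\ldots$, $j - 1$ is obstructed, and so $N \ge j - 1$.

Sort the pairs counted by $C_j(r)$ into three classes, according as $j - 1$ is obstructed in $u$ only, in $v$ only, or in both. Let the sizes of these classes be $X$, $Y$, $Z$. Each class is a union of orbits, and in the third class $N \ge j$ because $j - 1$ is obstructed at least twice. Thus $2^{j - 1} \mid X$ and $2^j \mid Z$. Exchanging $u$ and $v$ shows that $X = Y$. Therefore, $2^j$ divides
\[C_j(r) = 2X + Z.\]

When $r$ is odd, split each class further into $d$ subclasses according to the first letter of $u$. This letter is a block by itself, and so each subclass is still a union of orbits. The $d$ subclasses of a class are also of equal size. Indeed, applying one permutation of the last $2m - 1$ coordinates to all letters of $u$ and $v$ preserves each class, and these permutations act transitively on the letters. Hence $2^{j - 1}d \mid X$ and $2^jd \mid Z$, and so $2^jd$ divides $2X + Z$. \end{myproof}

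\section{The Case of \texorpdfstring{$s_2(m) \le 2$}{s2(m) <= 2}} \label{main}

\begin{myproof}[Proof of Theorem \ref{new}] Let $e = \nu_2(d) = s_2(m) - 1$, so that $e \in \{0, 1\}$. By ($\mathbf{A}$), it suffices to show that
\[\nu_2(A(n)) = e \cdot s_2(n)\]
for all $n \ge 0$. We use induction on $n$, starting from $A(0) = 1$.

Let $n \ge 1$ and $\varepsilon = n \bmod 2$. For each $j \ge 1$, write $n = 2^jq_j + r_j$ with $0 \le r_j < 2^j$. Then $q_j < n$ and $s_2(n) = s_2(r_j) + s_2(q_j)$. Sort the matched pairs of size $n$ by depth. Since $C_1(0) = 1$ and $C_1(1) = d$, Lemma \ref{split} gives
\[A(n) = d^\varepsilon A(q_1) + \sum_{j \ge 2} C_j(r_j)A(q_j), \tag{$\mathbf{B}$}\]
where only finitely many terms are nonzero.

By the induction hypothesis, the exponent of $2$ in the first term is $e\varepsilon + e \cdot s_2(q_1) = e \cdot s_2(n)$.

For $j \ge 2$, the number $r_j$ has at most $j$ binary digits, and the last one is $\varepsilon$. So, by Lemma \ref{div},
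\[\nu_2(C_j(r_j)) \ge j + e\varepsilon > e(j - 1 + \varepsilon) \ge e \cdot s_2(r_j).\]
Since $\nu_2(A(q_j)) = e \cdot s_2(q_j)$, every term of ($\mathbf{B}$) after the first has exponent greater than $e \cdot s_2(n)$. Therefore, $\nu_2(A(n)) = e \cdot s_2(n)$. \end{myproof}

This proves Theorem \ref{old} as well.

\section{Further Work} \label{further}

For the remaining values of $m$, the same recurrence gives a lower bound. It extends and sharpens the bound $\nu_2(B(m, n)) \ge 2s_2(n)$ obtained in \cite{B1} for odd $m \ge 3$.

\begin{proposition} If $s_2(m) \ge 3$, then $\nu_2(B(m, n)) > 2s_2(n)$ for all $n \ge 1$. \end{proposition}

\begin{myproof} Now $4 \mid d$. We show by induction that $\nu_2(A(n)) \ge s_2(n)$, with strict inequality when $n \ge 1$. The case $n = 0$ is clear. For $n \ge 1$, the first term of ($\mathbf{B}$) has exponent greater than $s_2(n)$: when $n$ is odd, because $4 \mid d$; and when $n$ is even, because $q_1 \ge 1$. So do the other terms, as $\nu_2(C_j(r_j)) \ge j + \varepsilon > s_2(r_j)$. The result follows by ($\mathbf{A}$). \end{myproof}

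Both lemmas hold for any alphabet of $d$ zero-one vectors on which some group of coordinate permutations acts transitively. Hence $\nu_2(A(n)) = \nu_2(d)s_2(n)$ for every such alphabet with $4 \nmid d$. When the letters are the $d$ standard basis vectors, $A(n)$ counts the abelian squares of length $2n$, and we recover parts (a) and (b) of Beluhov's theorem on lattice walks \cite{B2}.

The same example marks the limit of the method. For the four standard basis vectors of $\mathbb{Z}^4$, we have $A(3) = 256$, whereas $\nu_2(4)s_2(3) = 4$. So a proof of the conjecture for $s_2(m) \ge 3$ would have to use more about balanced rows than the properties used here. The smallest value of $m$ which we leave open is $m = 7$.

\end{document}
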